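\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EFo}{EF1$_{\rm outer}$}
\newcommand{\EFk}{EF$k_{\rm outer}$}

\begin{document}
\title{Envy-free division of tangles and graphs\\ for three and four agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tangle is a cake in the shape of a graph. It guarantees envy-freeness for $n$ agents if it can be divided into $n$ connected shares without envy, whatever monotone continuous valuations the agents hold. Igarashi and Zwicker determined which tangles do so for two agents, and showed that only six ``stringable'' tangles do so for every $n$. Beyond these six, only a few small tangles were known to work for three agents, and none for four.

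We prove that a tangle with no point of degree above three guarantees envy-freeness for three agents if and only if it has at most one bridge. This holds exactly when all of its subdivisions guarantee contiguous \EFo\ allocations for three agents. In particular, every $2$-connected graph that is subcubic or claw-free guarantees such allocations. In the graphical cake model, where agents may share vertices, every bridgeless graph guarantees exact envy-freeness for three agents, with no restriction on degrees.

For tangles the degree bound cannot be dropped: $K_5$ fails for three agents, because of a new obstruction that cutsets do not detect. Finally, $K_4$ guarantees envy-freeness for four agents, and is the first non-stringable tangle known to do so.
\end{abstract}

\section{Introduction: Beyond the Stringable Tangles}

Almost everything known about envy-free (EF) division into connected shares rests on the ordering of an interval. The basic continuous result is due to Stromquist \cite{Stromquist}; see also Su \cite{Su}.

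\begin{theorem}
The interval $[0,1]$ guarantees connected EF allocations for any number of agents with monotone continuous valuations.
\end{theorem}

In the discrete version of the problem the goods are the vertices of a graph, and each share must induce a connected subgraph. The fairness criterion is \EFo: any envy for a share must vanish when one vertex is removed from it, without disconnecting it. Bil\`o et al.\ \cite{Bilo} proved the following for up to four agents, and Igarashi \cite{Igarashi} in general.

\begin{theorem}
Every graph with a Hamiltonian path guarantees \EFo\ allocations for any number of agents with monotone valuations.
\end{theorem}

Igarashi and Zwicker \cite{IZ} linked the two settings through \emph{tangles}, the spaces obtained by gluing finitely many intervals at their ends. Six tangles are \emph{stringable}, meaning that they are intervals with the ends glued somewhere, and these inherit the first theorem. Every other tangle fails once there are enough agents. For two agents, \cite{IZ} gives a complete classification. For three it gives a moving knife procedure for one non-stringable tangle, the \emph{lips}, which has five edges. It also conjectures that certain cutsets are the only obstruction, for any number of agents. Two questions stand out.

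\medskip
\noindent $[\clubsuit]$ \emph{Which tangles, and which classes of graphs, guarantee fair connected allocations for three agents?}

\medskip
\noindent $[\spadesuit]$ \emph{Does any non-stringable tangle guarantee connected EF allocations for four agents?}

\medskip
Progress has been limited to special families. Chen and Zwicker \cite{CZ} develop cutset obstructions for graphs, and report that the lips procedure extends to a few other examples. Bei et al.\ \cite{BILS} settle EF1 for three agents on trees and complete bipartite graphs. Bousquet et al.\ \cite{BCTZ} find dense non-traceable graphs that guarantee \EFo\ for any number of agents with a common valuation. For the related \emph{graphical cakes}, in which shares may overlap at vertices, Bei and Suksompong \cite{BS} settle the case of two agents and ask for envy-freeness guarantees for more. Yuen and Suksompong \cite{YS} give approximate ones.

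Call a tangle or graph \emph{subcubic} if no point has degree greater than three. We obtain the following answers.

\medskip
\noindent $[\clubsuit$, Answer \#1] A subcubic tangle guarantees EF for three agents exactly when it has at most one bridge, and exactly when all its subdivisions guarantee \EFo\ for three agents. A graphical cake with at most one bridge guarantees EF for three agents, whatever its degrees.

\medskip
\noindent $[\clubsuit$, Answer \#2] Once degree four is allowed, high connectivity no longer suffices. Every tangle containing $K_5$ fails for three agents with a common valuation.

\medskip
\noindent $[\spadesuit$, Answer] Yes. The tangle $K_4$ does.

\medskip
Our positive results replace the triangle of Sperner's lemma with a chain in the space of all connected partitions. The idea of finding connected partitions through homology goes back to Lov\'asz \cite{Lovasz}. His theorem needs a $3$-connected graph to produce three parts, and a tangle can always be disconnected by removing two points. We therefore use a different resource: an agent whose share has been shrunk to nothing may reappear anywhere. Partition complexes have also been used recently for three agents under balance constraints, by Dupr\'e la Tour \cite{Dupre}.

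Section \ref{Class} states the classification and proves its negative half. Section \ref{Fill} shows that a homological property of a graph, which we call \emph{fillability}, yields \EFo\ allocations. Section \ref{Ear}, the heart of the paper, shows that fillability survives the addition of an ear. Section \ref{Transfer} passes from graphs to tangles and graphical cakes. Sections \ref{Kfive} and \ref{Kfour} treat $K_5$ and $K_4$, and Section \ref{Conc} lists what remains open.

\section{Subcubic tangles and three agents: a classification theorem}\label{Class}

A \emph{tangle} $\T$ is a connected space built from finitely many copies of $[0,1]$ by identifying endpoints. Its \emph{singular points} are the points of degree other than two, and its \emph{edges} are the components left when these are removed. A \emph{bridge} is an edge that lies on no circle. We give each edge length one, and write $\lambda$ for length. The \emph{topological class} $\G(\T)$ consists of all subdivisions of the multigraph formed by the singular points and edges. (For the circle, we treat one arbitrary point as singular.)

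\begin{definition}
A \emph{valuation} on $\T$ assigns a number $\nu(S)\ge 0$ to each connected $S\subseteq\T$, with $\nu(\emptyset)=0$. It is \emph{monotone} if $S\subseteq S'$ implies $\nu(S)\le\nu(S')$, and \emph{continuous} if $\lambda(S_m\triangle S)\to0$ implies $\nu(S_m)\to\nu(S)$. A \emph{division} is a partition $(S_1,\dots,S_n)$ of $\T$ into connected, possibly empty, shares. The tangle \emph{guarantees EF for $n$ agents} if, for all monotone continuous $\nu_1,\dots,\nu_n$, some division has $\nu_i(S_i)\ge\nu_i(S_j)$ for all $i,j$.
\end{definition}

A connected set meets each edge in at most two intervals, so continuity simply means continuous dependence on their endpoints. Every finite non-atomic measure is a monotone continuous valuation.

Our graphs are finite and may have loops and parallel edges. A set of vertices is \emph{contiguous} if it is empty or induces a connected subgraph.

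\begin{definition}
A partition $(X_1,\dots,X_n)$ of the vertices into contiguous sets is \EFk\ if for all $i,j$ there is a set $Y\subseteq X_j$ with $|Y|\le k$ such that $X_j\setminus Y$ is contiguous and $\nu_i(X_i)\ge\nu_i(X_j\setminus Y)$. A graph \emph{guarantees} \EFk\ for $n$ agents if such a partition exists for all monotone valuations of its contiguous sets.
\end{definition}

\begin{theorem}[Three-Agent Classification]\label{Main}
For a subcubic tangle $\T$ the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item $\T$ has at most one bridge.
\item Every graph in $\G(\T)$ guarantees \EFo\ for three agents.
\item $\T$ guarantees EF for three agents.
\item $\T$ has an EF division whenever three agents share one non-atomic measure as their valuation.
\end{enumerate}
\end{theorem}

The positive half holds for a wider class of graphs. A \emph{barbell} is a connected graph that either is bridgeless, or consists of two disjoint connected bridgeless graphs joined by a path. Here a single vertex counts as bridgeless.

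\begin{theorem}\label{GraphThm}
Every graph with a spanning subcubic barbell guarantees \EFo\ for three agents.
\end{theorem}

Ku\v{z}el and Teska \cite{KT} proved that every $2$-connected graph with no induced $K_{1,r}$ has a $2$-connected spanning subgraph of maximum degree at most $r$. Taking $r=3$ gives the claw-free case of the next statement.

\begin{corollary}
Every $2$-connected graph that is subcubic or claw-free guarantees \EFo\ for three agents.
\end{corollary}

Theorem \ref{Main} is proved by the cycle $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$. The first implication is a case of Theorem \ref{GraphThm}, which is proved in Sections \ref{Fill} and \ref{Ear}. The second follows from Lemma \ref{TransferLemma}, and the third is trivial. The last is the following cutset argument, in the style of \cite{IZ}.

\begin{lemma}
If a subcubic tangle has at least two bridges, then some common non-atomic measure admits no EF division for three agents.
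\end{lemma}

\begin{proof}
Delete the bridges. Some remaining component $Q$ meets at least two of them. In each of the two cases below we spread a total value of $4$, so an EF division must give every agent exactly $4/3$.

Suppose $Q$ is a single point, so that it meets three bridges. Spread the values $1,1,2$ over them. The two agents who do not own $Q$ are each confined to one branch, and they cannot both receive $4/3$.

Otherwise, let bridges $b$ and $b'$ meet $Q$, and let $p$ be the end of $b$ in $Q$. The other two edge-ends at $p$ lie in $Q$. Choose short disjoint open arcs $I_3=(p,d_3)$ and $I_4=(p,d_4)$ along them. Choose open arcs $I_1$ and $I_2$ in the middle of $b$ and $b'$, and let $d_2$ be the end of $I_2$ nearer to $Q$. Spread value $1$ over each of the four arcs. Every share must then meet two of them. A connected set that does so contains either $p$ or two of $d_2,d_3,d_4$. At most one share contains $p$, and at most one contains two of $d_2,d_3,d_4$, so some agent falls short.
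\end{proof}

\section{Fillable graphs guarantee EF1 allocations for three agents}\label{Fill}

A \emph{coloring} of a connected graph $G$ is a map $V(G)\to\{1,2,3\}$ whose three classes are contiguous. The colorings are the $0$-cells of a two-dimensional complex $K(G)$, whose other cells are as follows.
\begin{itemize}[nosep]
\item A \emph{move} is a pair of colorings that differ at exactly one vertex.
\item A \emph{triangle} is a set of three colorings that differ at exactly one vertex.
\item A \emph{square} is a set of four colorings that agree outside two vertices $u,v$, and realize all combinations of two colors for $u$ with two colors for $v$.
\end{itemize}
The vertices at which the colorings of a cell disagree are its \emph{free} vertices. Deleting them leaves three classes $(B_1,B_2,B_3)$, the \emph{core} of the cell. Each $B_i$ is contiguous, because some coloring of the cell gives color $i$ to no free vertex.

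Until Section \ref{Kfour}, chains have coefficients in $\mathbb Z/2$. We write $x\sim y$ if $x+y$ is a boundary. Let $c_i$ be the constant coloring with color $i$.

\begin{definition}
A \emph{frame} is a $1$-cycle $z_{12}+z_{23}+z_{31}$ of $K(G)$ in which each $z_{ij}$ involves only colorings with colors in $\{i,j\}$, and $\partial z_{ij}=c_i+c_j$. The graph $G$ is \emph{fillable} if some frame is a boundary.
\end{definition}

The next proof labels each cell by a majority vote, a discrete counterpart of the median knife in Stromquist's procedure.

\begin{proposition}\label{Majority}
Every fillable graph guarantees \EFo\ for three agents.
\end{proposition}

\begin{proof}
We may assume that $G$ has at least three vertices, since otherwise the claim is trivial. Add to each valuation a tiny additive one, with positive weights and distinct subset sums. An \EFo\ allocation for the new valuations is also one for the old. Now every agent has a unique favorite color in every core, and the class of that color is nonempty. We use the following observation.

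\smallskip
\noindent $(*)$ \emph{Let $\pi$ be a coloring, and assign its classes to the three agents. Suppose each agent's color is her favorite in the core of some cell containing $\pi$, whose free vertices receive distinct colors under $\pi$. Then the allocation is \EFo.}
\smallskip

\noindent Indeed, her own class contains her favorite class of that core. Each other class exceeds the corresponding contiguous core class by at most one vertex.

Suppose there is no \EFo\ allocation. Every cell $\sigma$ contains a coloring that gives its free vertices distinct colors. By $(*)$, the three favorites in the core of $\sigma$ cannot all differ. Let $\ell(\sigma)$ be the color favored by at least two agents. When a vertex is added to class $i$, each agent keeps her favorite or switches to $i$. Hence the majority color either stays the same or becomes $i$.

The labels $\ell$ lie on the vertices of the barycentric subdivision of $K(G)$. Count the edges labeled $\{1,2\}$ in a subdivided frame. An empty class is never a favorite, so $z_{23}$ and $z_{31}$ contain none. The chain $z_{12}$ carries only the labels $1$ and $2$, and its boundary is $c_1+c_2$, so it contains an odd number. Some frame is a boundary. By the usual Sperner parity argument there are therefore a coloring $\pi$, a move $m$ containing $\pi$, and a $2$-cell $\sigma$ containing $m$, with three different labels.

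A triangle has the same core as its moves, so $\sigma$ is a square. Let $u$ be the free vertex of $m$, and $v$ the other free vertex of $\sigma$. The label changes when $v$ is restored and again when $u$ is restored. Thus $\ell(m)=\pi(v)$ and $\ell(\pi)=\pi(u)$, and so $\pi(u)\ne\pi(v)$. Consequently $(*)$ applies to all three of $\pi,m,\sigma$.

For each color $j$, let $N_j$ be the set of agents who favor $j$ at whichever of these three cells is labeled $j$. Each $N_j$ has at least two members. If the three sets together contain all the agents, Hall's theorem assigns each color $j$ to a different agent in $N_j$. Otherwise they are all the same pair of agents. In that case give the third agent her favorite class of $\pi$, and give the other two classes to the pair. Either assignment is \EFo\ by $(*)$, a contradiction.
\end{proof}

The basic fillings come from paths. Let $R=(r_1,\dots,r_m)$ be a path in $G$, and fix an assignment $\beta$ of colors to the vertices outside $R$. The word $a^xh^yb^z$, with $x+y+z=m$, denotes the extension of $\beta$ that gives the first $x$ vertices of $R$ color $a$, the next $y$ color $h$, and the rest color $b$. For $a\neq b$, the \emph{sweep} $s_\beta(a,b)$ is the sum of the $m$ moves along
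\[
a^m,\ a^{m-1}b,\ \dots,\ ab^{m-1},\ b^m,
\]
provided these words are colorings. We put $s_\beta(a,a)=0$.

\begin{lemma}\label{Sweep}
Let $h\notin\{a,b\}$, where possibly $a=b$. If every word $a^xh^yb^z$ is a coloring, then $s_\beta(a,b)\sim s_\beta(a,h)+s_\beta(h,b)$.
\end{lemma}

\begin{proof}
Write $[x,y]=a^xh^{y-x}b^{m-y}$ for $0\le x\le y\le m$. For $x<y<m$, the colorings $[x,y]$, $[x+1,y]$, $[x,y+1]$, $[x+1,y+1]$ form a square. For $x<m$, the colorings $[x,x]$, $[x,x+1]$, $[x+1,x+1]$ form a triangle if $a\ne b$. If $a=b$, the two moves among them coincide and cancel. These cells tile a large triangle whose sides are the three sweeps.
\end{proof}

Taking $R$ to be a Hamiltonian path and $(a,h,b)=(1,2,3)$ gives:

\begin{corollary}\label{Traceable}
Every graph with a Hamiltonian path is fillable.
\end{corollary}

\section{Adding an ear}\label{Ear}

An \emph{ear} is a path $u,p_1,\dots,p_k,v$ added to a graph, where $u,v$ are old vertices and the $p_i$ are new. If $u$ changes color, the ear can be left in the care of $v$, and vice versa. The difficulty arises when $u$ and $v$ change color at the same time. We resolve it by shrinking one color class to nothing and letting that color hold the ear.

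\begin{lemma}[Ear Lemma]\label{EarLemma}
Let $G$ be obtained from a connected graph $G'$ by adding an ear with ends $u\ne v$. Suppose that $W\subseteq V(G')\setminus\{u,v\}$ satisfies:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item for every vertex $z$ of $G'$, each component of $G'-z$ meets $\{u,v\}\cup W$;
\item $|W|$ plus the number of edges of $G'$ with exactly one end in $\{u,v\}$ is at most $5$.
\end{enumerate}
If $G'$ is fillable, then so is $G$.
\end{lemma}

\begin{proof}
If $k=0$, then $K(G')\subseteq K(G)$ and there is nothing to prove. So let $k\ge1$, and let $R=(u,p_1,\dots,p_k,v)$.

\medskip\noindent [STEP 1: LIFTING]
For a coloring $\pi$ of $G'$, let $\pi^u$ be the coloring of $G$ in which all the $p_i$ take the color of $u$. Define $\pi^v$ likewise. If $u$ is not free in a cell $\sigma$ of $K(G')$, we get a cell $\sigma^u$ of $K(G)$, and similarly for $v$. Let $\tau(\pi)$ be the chain of moves from $\pi^u$ to $\pi^v$ that recolors $p_k,\dots,p_1$ in turn; it is $0$ if $\pi(u)=\pi(v)$. For a move $m=\{\pi,\pi'\}$ of $G'$, put
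\[
L(m)=\begin{cases} m^u&\text{if $u$ is not free in $m$,}\\ \tau(\pi)+m^v+\tau(\pi')&\text{if $u$ is free in $m$.}\end{cases}
\]
Then $\partial L(m)=\pi^u+\pi'^u$, and $L$ introduces no new colors. So $L$ takes frames to frames, and it suffices to show that $L(\partial\sigma)\sim0$ for every $2$-cell $\sigma$ of $K(G')$.

If $u$ is not free in $\sigma$, then $L(\partial\sigma)=\partial(\sigma^u)$. Suppose next that $v$ is not free in $\sigma$. For a move $m=\{\pi,\pi'\}$ in which neither $u$ nor $v$ is free, a strip of squares gives $m^u\sim\tau(\pi)+m^v+\tau(\pi')$. Hence $L(m)\sim\tau(\pi)+m^v+\tau(\pi')$ for every move of $\sigma$. The $\tau$ terms cancel in pairs, and $L(\partial\sigma)\sim\partial(\sigma^v)\sim 0$.

The remaining case is a square in which $u$ ranges over a pair of colors $I$, and $v$ over a pair $J$. Fix $I$ and $J$ for the rest of the proof.

\medskip\noindent [STEP 2: THE OBSTRUCTION]
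Call a partition $\beta=(B_1,B_2,B_3)$ of $V(G')\setminus\{u,v\}$ \emph{admissible} if the following sets are contiguous in $G'$:
\[
B_i\ \ (i=1,2,3),\quad B_a\cup\{u\}\ \ (a\in I),\quad B_b\cup\{v\}\ \ (b\in J),\quad B_a\cup\{u,v\}\ \ (a\in I\cap J).
\]
For admissible $\beta$, the sweeps $s_\beta(a,b)$ along $R$ are defined for all $a\in I$ and $b\in J$. Put
\[
\Lambda(\beta)=\sum_{a\in I}\sum_{b\in J}s_\beta(a,b).
\]
The core $\beta$ of our square is admissible, since each of the listed sets is a class of one of its four colorings. We claim that $L(\partial\sigma)\sim\Lambda(\beta)$.

Write $I=\{a,a'\}$ and $J=\{b,b'\}$. The cycle $L(\partial\sigma)$ consists of
\begin{itemize}[nosep]
\item the four chains $\tau$, running from $a^{k+1}b$ to $ab^{k+1}$, and likewise for the other three corners;
\item the move from $ab^{k+1}$ to $a'b^{k+1}$, and its analogue for $b'$;
\item the move from $a^{k+1}b$ to $a^{k+1}b'$, and its analogue for $a'$.
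\end{itemize}
Reroute the move from $ab^{k+1}$ to $a'b^{k+1}$ through $b^{k+2}$. This adds the boundary of a triangle if $b\notin I$, and changes nothing if $b\in I$. Reroute the other three moves in the same way, through $b'^{\,k+2}$, $a^{k+2}$ and $a'^{\,k+2}$. Each chain $\tau$ is thereby extended to a full sweep, which proves the claim.

It remains to show that $\Lambda(\beta)\sim0$ for every admissible $\beta$.

\medskip\noindent [STEP 3: AN EMPTY CLASS]
Suppose $B_h=\emptyset$. For $a\in I\setminus\{h\}$ and $b\in J\setminus\{h\}$, every word $a^xh^yb^z$ is a coloring. Indeed, class $h$ is a subpath of $R$, and the other classes are contiguous by admissibility. By Lemma \ref{Sweep},
\[
s_\beta(a,b)\sim s_\beta(a,h)+s_\beta(h,b).
\]
The same relation holds trivially if $a=h$ or $b=h$. When we sum it over $I\times J$, every term on the right occurs twice. So $\Lambda(\beta)\sim0$.

\medskip\noindent [STEP 4: CHANGING THE BACKGROUND]
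Suppose that two admissible partitions $\beta,\beta'$ differ at a single vertex $w$. For $c\in I\cup J$, let $e_c$ be the move at $w$ made while all of $R$ has color $c$. A strip of squares gives
\[
s_\beta(a,b)+s_{\beta'}(a,b)\sim e_a+e_b\qquad(a\in I,\ b\in J).
\]
Summing over $I\times J$ gives $\Lambda(\beta)\sim\Lambda(\beta')$.

\medskip\noindent [STEP 5: EMPTYING A CLASS]
By Steps 3 and 4, it is enough to empty some class by recoloring one vertex at a time, keeping $\beta$ admissible. So suppose that all three classes are nonempty. Define the \emph{load} of $B_i$ to be $|B_i\cap W|$ plus the number of edges between $B_i$ and $\{u,v\}$. By (b) the three loads sum to at most $5$, so some class $B_h$ has load at most $1$. In particular $h\notin I\cap J$. Let $r$ be the vertex of $B_h$ that carries its load, or any vertex of $B_h$ if the load is $0$.

We claim that some $w\in B_h$ has a neighbor in another class $B_c$, leaves $B_h\setminus\{w\}$ contiguous, and differs from $r$ unless $B_h=\{r\}$.

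Suppose first that $|B_h|\ge2$. Choose a block $E$ of $G'[B_h]$ and a vertex $z\in E$ as follows. If $G'[B_h]$ has no cut vertex, take $E=B_h$ and $z=r$. Otherwise it has at least two end blocks, and $r$ is a non-cut vertex of at most one of them. Take $E$ to be an end block of which $r$ is not a non-cut vertex, and let $z$ be its cut vertex. In both cases, the vertices of $E\setminus\{z\}$ differ from $r$ and are not cut vertices of $G'[B_h]$. They are not in $W$, and they have no neighbors in $\{u,v\}$ or in $B_h\setminus E$. By (a), one of them has a neighbor in another class, and we take it as $w$.

Suppose now that $B_h=\{r\}$, and that $r$ has no neighbor in another class. As $G'$ is connected and the load is at most $1$, the vertex $r$ has exactly one neighbor $z\in\{u,v\}$, and $r\notin W$. Then $\{r\}$ is a component of $G'-z$ that violates (a). This proves the claim.

Move $w$ from $B_h$ to $B_c$. The sets that involve $B_c$ stay contiguous, since $w$ is adjacent to $B_c$. The class $B_h$ either becomes empty or keeps $r$, which is its neighbor of $u$ if $h\in I$ and its neighbor of $v$ if $h\in J$. So the new partition is admissible. The load of $B_h$ is still at most $1$, and we repeat until $B_h$ is empty.
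\end{proof}

\begin{proof}[Proof of Theorem \ref{GraphThm}]
Adding edges cannot destroy an \EFo\ allocation. By Proposition \ref{Majority}, it therefore suffices to show that every subcubic barbell is fillable.

A connected bridgeless graph can be built from any of its cycles by adding ears, with every intermediate graph bridgeless \cite{BM}. In a subcubic graph, the two ends of each ear are distinct and have degree two before it is added. So at most four edges are counted in (b). Moreover, a connected bridgeless subcubic graph has no cut vertex.

If the barbell is bridgeless, start from a cycle, which is fillable by Corollary \ref{Traceable}. Then apply the Ear Lemma repeatedly with $W=\emptyset$.

Otherwise, let a path $P$ join $t_1\in L_1$ to $t_2\in L_2$, where $L_1$ and $L_2$ are the bridgeless parts. Start from $P$ together with a cycle of $L_i$ through $t_i$, for each $L_i$ that has an edge. This graph has a Hamiltonian path, so it is fillable. Now add the ears of $L_1$ and $L_2$. Consider an ear of $L_1$; the other case is symmetric. Take $W=\{t\}$, where $t$ is a vertex other than $t_2$ in the part of $L_2$ built so far, or $t=t_2$ if there is no such vertex. Every cut vertex of the current graph lies on $P$. Removing it leaves two components, one meeting $\{u,v\}$ and the other containing $t$. So (a) holds, and the count in (b) is at most $4+1$.
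\end{proof}

\begin{remark}\label{LipsRemark}
The Ear Lemma reaches somewhat beyond subcubic graphs. Suppose a $2$-connected graph has one vertex of degree four and no other vertex of degree above three. In an open ear decomposition, each ear has count at most $3+2$ in (b), with $W=\emptyset$. So the graph is fillable. Together with Lemma \ref{TransferLemma} below, this recovers both lips theorems of \cite{IZ}.
\end{remark}

\section{Transfer from graphs to tangles and graphical cakes}\label{Transfer}

Let $D_n(\T)$ be the set of divisions of $\T$ into $n$ shares, where we identify divisions that differ at finitely many points. Give it the metric $\sum_j\lambda(S_j\triangle S_j')$. This space is compact; see the Appendix.

\begin{lemma}\label{TransferLemma}
Fix $n$ and $k$. Suppose that for every $m$, some graph $G_m\in\G(\T)$ with at least $m$ subdivision vertices on each edge guarantees \EFk\ for $n$ agents. Then $\T$ guarantees EF for $n$ agents.
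\end{lemma}

\begin{proof}
Let $\nu_1,\dots,\nu_n$ be valuations on $\T$. Cut each edge into equal segments, one for each of its subdivision vertices in $G_m$. For a contiguous vertex set $X$, let $\overline X$ be the union of its singular points and the closed segments of its subdivision vertices. This set is connected, and $X\mapsto\nu_i(\overline X)$ is a monotone valuation on $G_m$.

Take an \EFk\ allocation $(X_1,\dots,X_n)$ for these valuations. Give each singular point and each open segment to its owner, and each point between two segments to the owner of either one. This is a division $S^m$ of $\T$, and its $j$th share differs from $\overline{X_j}$ in finitely many points. For all $i,j$ there is a connected set $Z^m_{ij}$ with
\[
\lambda(Z^m_{ij}\triangle S^m_j)\le k/m\qquad\text{and}\qquad\nu_i(S^m_i)\ge\nu_i(Z^m_{ij}).
\]
A subsequence of the $S^m$ converges to a division $S$. By continuity, $\nu_i(S_i)\ge\nu_i(S_j)$ for all $i,j$.
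\end{proof}

This completes the proof of Theorem \ref{Main}. Read in reverse, the lemma says that if $\T$ fails for $n$ agents, then for each $k$ all sufficiently fine subdivisions fail to guarantee \EFk\ for the same $n$.

In the \emph{graphical cake} model \cite{BS}, shares are closed connected sets that cover $\T$ and may overlap in finitely many points. Several agents can then pass through the same vertex, and degrees cease to matter.

\begin{theorem}\label{CakeThm}
Let $\T$ be a tangle with at most one bridge and arbitrary degrees. As a graphical cake, $\T$ has a connected EF allocation for any three agents with monotone continuous valuations.
\end{theorem}

\begin{proof}
Replace each point of degree $d\ge4$ by a circle, and attach the $d$ edge-ends at distinct points of that circle. The resulting tangle $\widehat\T$ is subcubic and has the same bridges as $\T$. Let $q\colon\widehat\T\to\T$ collapse the new circles. The valuations $S\mapsto\nu_i(q(S))$ are monotone and continuous on $\widehat\T$, so Theorem \ref{Main} provides an EF division $(S_1,S_2,S_3)$ for them. The closures of the sets $q(S_i)$ are the required shares.
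\end{proof}

\section{$K_5$ does not guarantee EF allocations for three agents}\label{Kfive}

In a tangle each vertex has only one owner. With non-additive valuations, this lets vertices act as indivisible goods even though they have no length.

\begin{theorem}\label{KfiveThm}
Suppose that a tangle has five singular points that are pairwise joined by edges. Then some monotone continuous valuation, common to three agents, admits no EF division.
\end{theorem}

\begin{proof}
In this proof, ``vertex'' and ``edge'' refer only to the five given points and ten chosen edges joining them. A \emph{pattern} is the union of an edge $aa'$, the third nearest $a$ of another edge at $a$, and the third nearest $a'$ of another edge at $a'$. Define
\[
\nu(S)=\max\{\lambda(S\cap H): H\text{ is a pattern}\}.
\]
This valuation is monotone and continuous. Call a share \emph{full} if its value is the maximum possible, $5/3$. We show that every division has a share that is full and a share that is not, and hence is not EF.

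A full share meets the three edges of some pattern. Being connected, it contains an endpoint of each. These three edges have no common endpoint, so a full share contains at least two vertices. There are only five vertices, so the three shares cannot all be full.

Now suppose that no share is full. Call an edge \emph{occupied} if some nonempty share lies entirely inside it. Each share that owns no vertex occupies at most one edge. An unoccupied edge $xy$ is covered by an initial segment held by the owner of $x$ and a final segment held by the owner of $y$. Call an edge \emph{inner} if it is unoccupied and its ends have the same owner, who then holds all of it.

Since no share is full, every inner edge has a \emph{weak} end: an end whose owner does not hold the nearest third of any other edge there. This has two consequences.
\begin{enumerate}[label=(\roman*),nosep]
\item Three inner edges cannot form a path or a triangle, since the middle one would have no weak end.
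\item If two different shares each have an inner edge, then the edge joining the two weak ends is occupied. Otherwise one of the two owners would hold at least half of it.
\end{enumerate}

Suppose some share owns at least four vertices. At most two edges are occupied, and $K_4$ with two edges deleted still contains a path with three edges. This contradicts (i).

Suppose some share owns exactly three vertices. By (i), one of the three edges among them is occupied. So one share owns no vertex, no other edge is occupied, and the remaining share owns two vertices. Both shares that own vertices have inner edges, and (ii) produces a second occupied edge, a contradiction.

In the only remaining case the shares own $2$, $2$ and $1$ vertices. No edge is occupied, which again contradicts (ii).
\end{proof}

\begin{remark}
Cutsets do not explain this failure. Gartside, Mamatelashvili and Pitz \cite{GMP} show that any four points of a $2$-connected graph, viewed as a topological space, lie on an arc unless some two vertices cut the space into four or more components. So any four points of $K_5$ lie on an arc. An arc can cross each member of a generalized cutset of \cite{IZ} at most once, so $K_5$ has no such cutset with gap at least two and cardinality at most two. The Generalized Gap Threshold Conjecture of \cite{IZ} would therefore predict a guarantee for three agents. Note also that $K_5$ does guarantee EF for three agents as a graphical cake, by Theorem \ref{CakeThm}.
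\end{remark}

\begin{remark}
The constant $5$ in the Ear Lemma is best possible. Every subdivision of $K_5$ is built from a cycle by ears for which $W=\emptyset$ satisfies (a) and the count in (b) is at most $6$. By Theorem \ref{KfiveThm}, Lemma \ref{TransferLemma} and Proposition \ref{Majority}, sufficiently fine subdivisions of $K_5$ are not fillable.
\end{remark}

\section{$K_4$ guarantees EF allocations for four agents}\label{Kfour}

In this section we work directly in $D=D_n(\T)$, with integer coefficients. Let $D^0\subseteq D$ consist of the divisions in which some share has length zero, and let $\Delta$ be the standard $(n-1)$-simplex. For an edge $e$, the map
\[
F_e(S)=\bigl(\lambda(S_1\cap e),\dots,\lambda(S_n\cap e)\bigr)
\]
takes the pair $(D,D^0)$ to $(\Delta,\partial\Delta)$. The following lemma takes the place of Sperner's lemma. Its proof uses the averaging argument of Gale \cite{Gale}.

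\begin{lemma}\label{Degree}
If $F_e$ induces a nonzero map $H_{n-1}(D,D^0)\to H_{n-1}(\Delta,\partial\Delta)$, then $\T$ guarantees EF for $n$ agents.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. For $S\in D$, let $p_{ij}(S)$ be proportional to
\[
\lambda(S_j)\cdot\max\{0,\ \varepsilon+\nu_i(S_j)-\max_l\nu_i(S_l)\},
\]
normalized so that $\sum_jp_{ij}(S)=1$. This is possible because each agent has a favorite share of positive length. Define a continuous map $f\colon D\to\Delta$ by $f_j=\frac1n\sum_ip_{ij}$.

When $S_j$ has length zero, the $j$th coordinates of $f$ and $F_e$ both vanish. So the straight-line homotopy between them is a homotopy of pairs, and $f$ is also nonzero on $H_{n-1}$. Hence $f(S)$ is the barycenter of $\Delta$ for some $S$. At this $S$ the matrix $(p_{ij})$ is doubly stochastic, so its positive entries contain a permutation. Assigning the shares by that permutation leaves all envy below $\varepsilon$. Now let $\varepsilon\to0$ and use the compactness of $D$.
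\end{proof}

\begin{theorem}\label{KfourThm}
The tangle $K_4$ guarantees EF for $n$ agents if and only if $n\le4$.
\end{theorem}

\begin{proof}
Deleting the four vertices leaves six components, so the Gap $\geq2$ Lemma of \cite{IZ} rules out $n\ge5$. The case $n=2$ follows from the two-agent classification of \cite{IZ}, and the case $n=3$ from Theorem \ref{Main}. So let $n=4$.

Name the vertices $a,b,c,d$, and give the four shares the same names. The symmetric group on these letters acts on $D$, moving the tangle and renaming the shares at the same time. Put $N=\sum_g\operatorname{sgn}(g)\,g$, so that $Ng=N$ for every even $g$. We build a relative $3$-cycle from four polytopes of divisions. All their parametrizations are piecewise linear, and we treat them as oriented polyhedral chains.

\medskip\noindent [THE CUBE $C$]
Each vertex $x$ belongs to share $x$, and each edge $xy$ is cut at one point between shares $x$ and $y$. These divisions form a symmetric six-dimensional cube $C$. Share $x$ has length zero on one three-dimensional face of $C$. These four faces are disjoint, because shares $x$ and $y$ cannot both give up the edge $xy$. Hence
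\begin{equation}\label{cube}
H_2(C,\,C\cap D^0)=0.
\end{equation}
Below, $\equiv$ denotes equality up to chains in $C$ and chains in $D^0$.

\medskip\noindent [THE SIMPLEX $A$]
Cut the edge $ab$ into four intervals of arbitrary lengths. Going from $a$ to $b$, give them to the shares $d,a,b,c$ in this order. Share $d$ also gets the edges $ad,bd$ and the vertices $a,d$. Share $c$ also gets the edges $ac,bc$ and the vertices $b,c$. These two shares split the edge $cd$ at its midpoint. All shares are connected, and the resulting divisions form a $3$-simplex $A$.

Two faces of $A$ lie in $D^0$. Let $\delta$ be the face on which share $c$ has no part of $ab$, oriented as part of $\partial A$. The even permutation $g_0=(ab)(cd)$ maps $A$ to itself by reversing the order of the four lengths. This preserves the orientation of $A$ and takes $\delta$ to the fourth face. So $\partial A\equiv\delta+g_0\delta$, and
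\[
\partial(NA)\equiv2N\delta.
\]

\medskip\noindent [THE PRISM $P$]
Starting from the divisions in $\delta$, slide the cut on $cd$ until share $d$ holds that whole edge. This sweeps out a prism $P$, ending in a triangle $\delta'$. Two side faces of $P$ lie in $D^0$. On the third, share $d$ has no part of $ab$, so that face lies in $C$. Orient $P$ and $\delta'$ so that
\[
\partial P\equiv\delta-\delta'.
\]

\medskip\noindent [THE POLYTOPE $\Pi$]
Let
\[
\Pi=\{(x_a,x_b,x_c)\in[-1,1]^3:\ x_b-x_a\le1,\ \ x_c-x_b\le1,\ \ x_a-x_c\le1\}.
\]
A point of $\Pi$ gives a division as follows. Share $d$ gets the vertex $d$ and the three edges at $d$. On the edge $ab$, share $d$ gets a segment of length $\max(-x_a,0)$ next to $a$, share $b$ gets a segment of length $\max(x_b,0)$ next to $b$, and share $a$ gets the part between them. The vertex $a$ goes to share $d$ if $x_a<0$, and to share $a$ otherwise. The edges $bc,ca$ and the vertices $b,c$ are treated in the same way, after applying the rotation $\rho=(abc)$. The inequalities ensure that the segments do not overlap, and all shares are connected.

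On the facets $x_a=-1$ and $x_b-x_a=1$, share $a$ has length zero. On the facet $x_c=1$ we have $x_b\ge0$, and share $c$ holds all of $bc$. The part of this facet with $x_a\ge0$ lies in $C$. On the part with $x_a\le0$, share $c$ also holds all of $ca$, and the edge $ab$ is cut arbitrarily among the shares $d,a,b$ in this order. That part is exactly $\delta'$.

The other facets of $\Pi$ are rotations of these three. The rotation $\rho$ is even and preserves the orientation of $\Pi$. So we can orient $\Pi$ to make $\partial\Pi\equiv\delta'+\rho\delta'+\rho^2\delta'$, and then
\[
\partial(N\Pi)\equiv3N\delta'.
\]

\medskip\noindent [THE CYCLE]
The chain $z_0=3NA-6NP-2N\Pi$ satisfies
\[
\partial z_0\equiv 6N\delta-6N(\delta-\delta')-6N\delta'=0.
\]
So $\partial z_0=y+y'$ with $y$ in $C$ and $y'$ in $D^0$. Since $\partial y=-\partial y'$, the chain $y$ is a relative $2$-cycle of $(C,C\cap D^0)$. By \eqref{cube} there is a $3$-chain $z_1$ in $C$ such that $z=z_0-z_1$ has its boundary in $D^0$.

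We compute the image of $z$ under $F_e$ for $e=ab$. If at most three shares meet $e$ in positive length, then $F_e$ takes its value in $\partial\Delta$. This disposes of $C$, of all translates of $P$ and $\Pi$, and of every $gA$ for which $g$ does not preserve $\{a,b\}$.

Four permutations $g$ remain. The map $F_e$ takes $A$ homeomorphically onto $\Delta$. Replacing $A$ by $gA$ permutes the coordinates of the image by $g$, which multiplies its orientation by $\operatorname{sgn}(g)$. So the four terms $\operatorname{sgn}(g)\,gA$ contribute equally, and the image of $z$ is $\pm12$ times a generator of $H_3(\Delta,\partial\Delta)$. Lemma \ref{Degree} completes the proof.
\end{proof}

\section{Conclusions: three agents, four agents, and open cases}\label{Conc}

For subcubic tangles and their topological classes, Theorem \ref{Main} answers question $[\clubsuit]$ completely: one counts the bridges. The same condition suffices for graphical cakes of any degree, by Theorem \ref{CakeThm}. Theorem \ref{KfourThm} answers question $[\spadesuit]$.

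We have not classified tangles with points of higher degree. Remark \ref{LipsRemark} gives some positive cases. Theorem \ref{KfiveThm} shows that a full classification must account for a second kind of obstruction, in which the agents compete for a dense cluster of vertices. That example uses a non-additive valuation. For additive valuations, we do not know whether a tangle guarantees EF for three agents whenever any four of its points lie on an arc. We have also not classified graphical cakes with two or more bridges.

For four agents we have one non-stringable example and a general criterion, Lemma \ref{Degree}. It remains open whether infinitely many tangles guarantee EF for four agents, whether any non-stringable tangle does so for five, and whether all subdivisions of $K_4$ guarantee \EFo\ for four agents.

\appendix
\section{Appendix: Limits of divisions}

\begin{lemma}
For every tangle $\T$ and every $n$, the space $D_n(\T)$ is compact.
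\end{lemma}

\begin{proof}
The \emph{type} of a division records the owner of each singular point and, for each edge, the sequence of owners of the intervals into which it is cut. Each share meets each edge in at most two intervals, so there are finitely many types. Given a sequence of divisions, pass to a subsequence of a single type in which all the interval lengths converge.

Define a limit partition as follows. Keep the owners of the singular points, use the limiting lengths, and discard the intervals of length zero. Give each remaining cut point inside an edge to one of the two intervals next to it.

Before the limit, each nonempty share has one of two forms. It is either a single interval inside an edge, or a connected union of singular points and whole edges, with further intervals hanging from those singular points. In the limit the singular points and whole edges are retained, and each hanging interval either stays attached or disappears. So every limit share is connected, and the limit is a division.
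\end{proof}

\end{document}
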